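\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Fourier dimension of continuous martingales]{A sharp threshold for the Fourier dimension of graphs and ranges of continuous martingales}
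\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous martingale is a time-changed Brownian motion $B_{V(t)}$, where the clock $V$ may depend on $B$. We show that the Fourier dimension of its paths undergoes a phase transition. If $V$ is $K$-bi-Lipschitz with $K\le3$, the graph has Fourier dimension $1$ almost surely, and for every $K>3$ this can fail. The range of a planar martingale with ellipticity ratio $K$ has Fourier dimension at least $\min\{2,8/(K+1)\}$, and this value is attained for every $K$. So Kahane's theorem that the Brownian path is a Salem set extends to all such martingales exactly when $K\le 3$.

\medskip

We find the sharp threshold for graphs and ranges in every dimension. No regularity of the volatility and no Markov property is assumed. The lower bounds come from a general criterion that produces Fourier decay from a lower bound on the conditional law of a single increment. The criterion also answers a question of Dysthe and Lai on additive processes.
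\end{abstract}

\maketitle

\section{Introduction}

A continuous process $X$ in $\R^d$ and a time interval $J$ give rise to two random fractals, the range $X(J)$ and the graph
$$
\cG(X,J)=\{(t,X_t):t\in J\}.
$$
We study their Fourier dimension when $X$ is a martingale about which nothing is known except bounds on its volatility.

\medskip

Write $\widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot z}d\mu(z)$. The {\it Fourier dimension} $\dim_FA$ of $A\subset\R^n$ is the supremum of the $s\in[0,n]$ for which some probability measure with $\mu(A)=1$ satisfies $|\widehat\mu(\xi)|\lesssim|\xi|^{-s/2}$. Asking only for $\mu(A)>0$ gives the {\it modified Fourier dimension} $\dim_{FM}A$ of Ekstr\"om, Persson and Schmeling \cite{EPS}. One has $\dim_F\le\dim_{FM}\le\dim_H$, and $A$ is a {\it Salem set} if $\dim_FA=\dim_HA$.

\medskip

Kahane \cite{Kahane} proved that Brownian and fractional Brownian images are Salem sets, and Shieh and Xiao \cite{SX} extended this to other Gaussian fields. The graph of a function has Fourier dimension at most $1$, by a theorem of Fraser, Orponen and Sahlsten \cite{FOS}. Fraser and Sahlsten \cite{FS} showed that Brownian motion attains this value. Lai and Lee \cite{LL} and Lee and Tindel \cite{LT} did the same for fractional Brownian motion, and \cite{LL} also treats stable processes. All these lower bounds are obtained from moments of the Fourier transform of an occupation measure, and they depend on Gaussian structure or on independent increments.

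\medskip

Dysthe and Lai \cite{DL} took up the continuous additive processes $X_t=B_{V(t)}$, where $B$ is Brownian motion and $V$ is a deterministic increasing function. For bi-Lipschitz $V$ they proved that the graph has Fourier dimension at least $2/3$, and they asked for the exact value \cite[Section 10, Qu 2]{DL}. By the Dambis--Dubins--Schwarz theorem, every real continuous martingale started at $0$ has the form $B_{V(t)}$ with $V=\langle X\rangle$. For a diffusion, or for a price model with local volatility, the clock $V$ reacts to $B$. We consider the question in this generality.

\subsection{Main results}

For deterministic $V$ the answer is $1$ (Corollary \ref{cor}). In general it depends on the bi-Lipschitz constant. Throughout, $K>1$.

\begin{theorem}\label{thm:graph}
Let $X$ be a real continuous martingale whose quadratic variation $V$ satisfies $K^{-1}(t-s)\le V(t)-V(s)\le K(t-s)$ for all $s<t$. Then almost surely
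$$
\min\Big\{1,\frac4{K+1}\Big\}\le\dim_F\cG(X,[0,1])\le1 .
$$
In particular the dimension is $1$ if $K\le3$. For every $K>3$ there is such a martingale, solving an equation $dX_t=\sigma(t,X_t)\,dB_t$ on $[0,1]$, whose graph almost surely has Fourier dimension less than $1$ and at most $12/(K+3)$.
\end{theorem}

All these graphs are bi-Lipschitz images of Brownian graphs, so their Hausdorff dimension is $3/2$. For planar ranges we obtain the exact worst case for every $K$.

\begin{theorem}\label{thm:plane}
Let $X$ be a continuous martingale in $\R^2$ with $d\langle X\rangle_t=a_t\,dt$ and $I\le a_t\le KI$. Then almost surely $\dim_HX([0,1])=2$ and
$$
\dim_FX([0,1])\ge\min\Big\{2,\frac8{K+1}\Big\}.
$$
For every $K$, equality holds almost surely for some such martingale solving an equation $dX_t=\sigma(X_t)\,dB_t$ on $[0,1]$. Thus all these ranges are Salem sets if and only if $K\le3$.
\end{theorem}

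\subsection{Higher dimensions}

Call a positive definite matrix {\it $K$-elliptic} if its largest eigenvalue is at most $K$ times its smallest. We treat ranges and graphs together, as the following two cases. In each, $Z$ takes values in $\R^n$ and $\cC$ is a set of symmetric $d\times d$ matrices.
\begin{itemize}
\item[(R)] $n=d\ge2$, \ $Z_t=X_t$, \ $H=\frac12$, \ $\cC=\{a:I\le a\le KI\}$.
\item[(G)] $n=d+1\ge2$, \ $Z_t=(t,X_t)$, \ $H=1$, \ $\cC=\{a:\diag(1,a)\text{ is $K$-elliptic}\}$.
\end{itemize}

\begin{definition}
A {\it $K$-martingale} is a continuous martingale $X$ in $\R^d$ with $d\langle X\rangle_t=a_t\,dt$ and $a_t\in\cC$.
\end{definition}

In case (G) with $d=1$ we have $\cC=[K^{-1},K]$. In case (R) the normalization of $\cC$ is immaterial, since a time change does not alter the range. For $1\le k\le n-1$ put
$$
\kappa_k=\frac{kK}{n-k},\qquad P_k(s)=(1-s)^k(1+\kappa_ks)^{n-k}.
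$$
Let $\e_{n,k}(K)$ be the unique $\e\in(0,1)$ with $\int_0^1P_k'(s)s^{-\e}ds=0$, and let $\e_n(K)=\min_k\e_{n,k}(K)$. This is a decreasing function of $K$, and we define $K_n>1$ by $\e_n(K_n)=1/2$. Lemma \ref{lem:exp} justifies these definitions and shows that
$$
\e_2(K)=\frac2{K+1},\qquad K_2=3,\qquad K_3=\frac52 .
$$

\begin{theorem}\label{thm:main}
The following hold in both cases {\rm(R)} and {\rm(G)}.
\begin{enumerate}
\item For every $K$-martingale, almost surely, for all nondegenerate compact intervals $J$,
$$
H^{-1}\min\{1,2\e_n(K)\}\le\dim_FZ(J)\le H^{-1}.
$$
In particular $\dim_FZ(J)=H^{-1}$ if $K\le K_n$. In case {\rm(R)}, moreover, $\dim_{FM}Z(J)=\dim_HZ(J)=2$ for every $K$.
\item If $K>K_n$, there are a Borel map $a:\R^n\to\cC$ and a solution of $dX_t=a(Z_t)^{1/2}dB_t$ on $[0,1]$ such that $\dim_FZ([0,1])<H^{-1}$ almost surely.
\end{enumerate}
\end{theorem}

\subsection{A general criterion}

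An adapted volatility can push the path towards a periodic pattern at any scale it chooses. We therefore do not use the occupation measure. Instead we reweight the path scale by scale, so that under the weights each increment has a prescribed smooth conditional law. This needs only a lower bound for the true conditional law.

\begin{theorem}\label{thm:crit}
Let $Z$ be a c\`adl\`ag process in $\R^n$ adapted to $(\mathcal F_t)$. Let $H_1,\dots,H_n>0$, $H=\max H_i$ and $\Theta_h=\diag(h^{H_1},\dots,h^{H_n})$. Let $U$ be a random variable in $[0,1]$ independent of $\mathcal F_\infty$. Suppose that there are a nonempty bounded open set $Q$, $c>0$ and $\e\in(0,1)$ such that
\begin{equation}\label{eq:hyp}
\PP\big(\Theta_h^{-1}(Z_{t+hU}-Z_t)\in S\mid\mathcal F_t\big)\ge c\,|S|^{1/\e}\quad\text{a.s.}
\end{equation}
for all $t\ge0$, $0<h\le1$ and Borel $S\subset Q$. Let $E\subset[0,\infty)$ be an interval or, if $U\equiv1$, any Borel set. Then almost surely
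$$
\dim_FZ(E)\ge\min\Big\{n,\ \min\{1,2\e\}\frac{\dim_HE}H\Big\},\qquad
\dim_{FM}Z(E)\ge\min\Big\{n,\frac{\dim_HE}H\Big\}.
$$
\end{theorem}

The next corollary gives three settings in which no threshold appears.

\begin{corollary}\label{cor}
In each of the following cases, $\dim_F\cG(X,[0,1])=1$ almost surely.
\begin{enumerate}
\item $X_t=B_{V(t)}$, where $V$ is deterministic, continuous, increasing, and bi-Lipschitz on some subinterval of $[0,1]$.
\item $dX_t=b_t\,dt+\sigma_t\,dB_t$ is an It\^o process in $\R^d$, where $b$ is bounded and $\sigma_t$ tends to a deterministic invertible matrix as $t\to0$. Here $X([0,1])$ is also almost surely a Salem set.
\item $X$ is the diffusion in $\R^d$ generated by $\operatorname{div}(a(x)\nabla)$, where $a$ is symmetric, measurable, bounded and uniformly positive definite. Here, for each Borel set $E$, the image $X(E)$ is also almost surely a Salem set, of dimension $\min\{d,2\dim_HE\}$.
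\end{enumerate}
\end{corollary}

Several ingredients come from earlier work. Martingales of measures are a standard source of Fourier decay \cite{SS}, and the use of Pisier's inequality to handle all frequencies at once is due to Chen, Han, Qiu and Wang \cite{CHQW}, for Mandelbrot cascades. For $K$-martingales, \eqref{eq:hyp} is known with some small $\e$ and is dual to Lin's $W^{2,\e}$ estimate; see \cite{Lin,Kr12}. Armstrong, Silvestre and Smart \cite{ASS} conjectured that the best planar exponent in that estimate is $2/(K+1)$. Nascimento and Teixeira \cite{NT} recently proved this, together with a sharp result for a range of $K$ in dimension three. For us the estimate is a tool. We prove the version that we need, which covers the parabolic case and all $n$, by the method of contact paraboloids \cite{Tso,Mooney}. Our examples use staircase laminates in the manner of Faraco \cite{Faraco}, and periodic holes, which were used to destroy Fourier decay in \cite{EPS}.

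\medskip

\noindent{\bf Organization.} Section 2 contains the preliminaries. Section 3 proves Theorem \ref{thm:crit}, and Section 4 verifies its hypothesis for $K$-martingales. Section 5 turns a family of test functions into a diffusion of small Fourier dimension. Section 6 constructs such families and completes the proofs. Section 7 lists what remains open.

\medskip

\noindent{\bf Notation.} $|S|$ is Lebesgue measure, $\BB(y,r)$ is the open ball in $\R^d$, and $\BB_r=\BB(0,r)$. Positive constants $c,C$ may change from line to line, and $f\lesssim g$ means $f\le Cg$.

\section{Preliminaries}

\subsection{The extremal operator}

Points of $\R^n$ are written $z=x$ in case (R) and $z=(t,x)$ in case (G), and $\nabla$ acts on $x$. The set $\cC$ is compact and convex, it contains $I$, and its elements satisfy $K^{-1}I\le a\le KI$. Put
$$
\cH u=\nabla^2u,\quad A=a\quad\text{in (R)},\qquad
\cH u=\diag(2\partial_tu,\nabla^2u),\quad A=\diag(1,a)\quad\text{in (G)},
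$$
and define
$$
L_au=\tfrac12\tr(A\,\cH u),\qquad \cP u=\min_{a\in\cC}L_au .
$$
By It\^o's formula, $u(Z_t)-\int_0^tL_{a_s}u(Z_s)\,ds$ is a local martingale. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $\cH u$, then
\begin{equation}\label{eq:sign}
\cP u\ \text{ has the same sign as }\ \sum\lambda_i^+-K\sum\lambda_i^- .
\end{equation}
Indeed, $\tr(A\,\cH u)\ge\lambda_{\min}(A)(\sum\lambda_i^+-K\sum\lambda_i^-)$. Equality holds for the multiples of the matrix that equals $K$ on the negative eigenspaces of $\cH u$ and $1$ on the others, and one of these multiples comes from $\cC$.

Let $D_rx=rx$ in case (R) and $D_r(t,x)=(r^2t,rx)$ in case (G). Then $\cH(r^2u\circ D_r^{-1})=(\cH u)\circ D_r^{-1}$. Let $Q_0=(0,1)^n$. An {\it $r$-box} is a translate of $D_rQ_0$. Its volume is $r^N$, where $N=d$ in case (R) and $N=d+2$ in case (G).

We use two classical theorems.

\begin{theorem}[Evans--Krylov; \cite{Evans}, {\cite[Chapter 6]{Kr87}}]\label{thm:EK}
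Let $\mathcal O=\BB_9$ in case {\rm(R)} and $\mathcal O=(-1,2)\times\BB_9$ in case {\rm(G)}. For $f\in C_c^\infty(\mathcal O)$ there is $u\in C(\overline{\mathcal O})$, with $\nabla u$ and $\cH u$ continuous in $\mathcal O$, such that $\cP u=-f$ in $\mathcal O$ and $u=0$ where $|x|=9$ or $t=2$.
\end{theorem}

\begin{theorem}[Pisier \cite{Pisier}]\label{thm:Pisier}
Let $1<p\le2\le q<\infty$. Martingale differences $d_j$ with values in any $L^q$ space satisfy $\E\|\sum_jd_j\|^p\le C_{p,q}\sum_j\E\|d_j\|^p$.
\end{theorem}

\subsection{The exponent}

Let $e_j$ be the elementary symmetric polynomials. For $\lambda\in\R^n$ and $0<\e<1$ put
\begin{equation}\label{eq:F}
F_\e(\lambda)=1-\e\int_0^1\Big(\prod_{i=1}^n(1+s\lambda_i)-1\Big)\frac{ds}{s^{1+\e}}=\sum_{j=0}^n\frac{\e}{\e-j}\,e_j(\lambda).
\end{equation}
Let $\lambda^{(k)}$ have $k$ coordinates equal to $-1$ and $n-k$ equal to $\kappa_k$. Integration by parts gives $F_\e(\lambda^{(k)})=-\int_0^1P_k'(s)s^{-\e}ds$.

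\begin{lemma}\label{lem:exp}
The root $\e_{n,k}(K)$ exists and is unique, and $F_\e(\lambda^{(k)})>0$ if and only if $\e<\e_{n,k}(K)$. The functions $\e_{n,k}$ and $\e_n$ are decreasing bijections from $(1,\infty)$ to $(0,1)$. Moreover $\e_2(K)=2/(K+1)$, and $\e_3(K)=3/(2K+1)$ for $K\le4$.
\end{lemma}

\begin{proof}
The derivative
$$
P_k'(s)=k(1-s)^{k-1}(1+\kappa_ks)^{n-k-1}\big(K-1-(K+\kappa_k)s\big)
$$
changes sign once in $(0,1)$, from positive to negative, at a point $s_*$. So $\int_0^1P_k'(s)(s/s_*)^{-\e}ds$ is strictly increasing in $\e$. It equals $-1$ at $\e=0$ and tends to $\infty$ as $\e\to1$. This proves the first claim. For fixed $\e$, \eqref{eq:F} shows that $F_\e(\lambda^{(k)})$ is continuous and strictly decreasing in $K$. It is at least $1$ at $K=1$, where $P_k\le1$, and it tends to $-\infty$ as $K\to\infty$. This proves the second claim.

For $k=n-1$, the beta integral reduces the equation to $(K-1)(n-\e)=nK(1-\e)$. Hence $\e_{n,n-1}(K)=n/((n-1)K+1)$. Finally, for $n=3$ and $\e=3/(2K+1)$, formula \eqref{eq:F} gives
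$$
F_\e(\lambda^{(1)})=\frac{(2K+1)(4-K)}{8(4K-1)},
$$
so $\e_{3,2}(K)\le\e_{3,1}(K)$ for $K\le4$.
\end{proof}

\begin{lemma}\label{lem:pos}
If $0<\e<\e_n(K)$, then $F_\e$ has a positive minimum on the compact set
$$
\Sigma=\Big\{\lambda\in[-1,\infty)^n:\sum\lambda_i^+\le K\sum\lambda_i^-\Big\}.
$$
\end{lemma}

\begin{proof}
If $\lambda\in\Sigma$ has no positive coordinate, then $F_\e(\lambda)\ge1$. Otherwise it has $k$ negative coordinates with $1\le k\le n-1$. Let their mean be $-m$, where $0<m\le1$. The other coordinates have mean at most $\kappa_km$. The arithmetic--geometric mean inequality gives $\prod(1+s\lambda_i)\le P_k(ms)$ on $[0,1]$. Therefore
$$
F_\e(\lambda)\ge1-\e m^\e\int_0^m\frac{P_k(s)-1}{s^{1+\e}}\,ds
=m^\e\Big(F_\e(\lambda^{(k)})+\e\int_m^1\frac{P_k(s)}{s^{1+\e}}\,ds\Big)>0.\qedhere
$$
\end{proof}

\section{Fourier dimension by conditional densities}

\noindent{\it Proof of Theorem \ref{thm:crit}.} We prove both inequalities at once. We may assume $\dim_HE>0$.

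\medskip

\noindent{\it Step 1: random times.} Fix $0<\alpha<\dim_HE$. By Frostman's lemma there is a random variable $\tau$, with values in a compact subset of $E\cap(0,\infty)$, such that $\PP(\tau\in I)\lesssim|I|^\alpha$ for all intervals $I$. If $E$ is an interval, take the compact set in its interior. Let $U_0,U_1,\dots$ be copies of $U$. We take $\tau$ and the $U_k$ independent, on an auxiliary probability space, and work on the product space. We write $\E'$ for expectation over the auxiliary variables only.

For a small $h>0$ put
$$
h_k=h^{(k+1)^2},\qquad T_0=\tau-\sum_{j\ge0}h_j,\qquad T_{k+1}=T_k+h_kU_k .
$$
Constants below do not depend on $h$ or $k$. If $h$ is small, then $T_k\ge0$ and $T_k$ lies within $2h_k$ of a fixed compact set $E_1\subset E$. Also $\PP(T_k\in I)\lesssim|I|^\alpha$, since $\tau$ is independent of $T_k-\tau$.

Let $\cA_k=\sigma(T_0,\dots,T_k,Z_{\cdot\wedge T_k})$ and $Y_k=\Theta_{h_k}^{-1}(Z_{T_{k+1}}-Z_{T_k})$. Then $(\cA_k)$ is a filtration and $Y_k$ is $\cA_{k+1}$-measurable. Let $\pi_k$ be a regular conditional law of $Y_k$ given $\cA_k$. By \eqref{eq:hyp} and Fubini's theorem, almost surely $\pi_k(S)\ge c|S|^{1/\e}$ for all finite unions $S\subset Q$ of rational open cubes. The inequality passes to open sets, and then by outer regularity to all Borel sets $S\subset Q$.

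Let $g_k(y)$ be the lower limit of $\pi_k(R)/|R|$ as dyadic cubes $R$ shrink to $y$. This function is jointly measurable. It is a density for the absolutely continuous part of $\pi_k$, and it is infinite almost everywhere with respect to the singular part. The set $S=Q\cap\{g_k\le\eta\}$ thus satisfies $c|S|^{1/\e}\le\pi_k(S)\le\eta|S|$. Hence
\begin{equation}\label{eq:small}
|Q\cap\{g_k\le\eta\}|\le C\eta^{\e/(1-\e)}\qquad(\eta\ge0).
\end{equation}

\noindent{\it Step 2: weights.} For the bound on $\dim_F$, take $\eta=0$ and $1<p<\min\{2,1/(1-\e)\}$. For the bound on $\dim_{FM}$, take a small $\eta>0$ and $p=2$. Fix a probability density $\psi\in C_c^\infty(Q)$ and put
$$
w_k=\frac{\psi(Y_k)}{g_k(Y_k)}\one_{\{g_k(Y_k)>2^{-k}\eta\}},\qquad
\psi_k=\psi\one_{\{g_k\le2^{-k}\eta\}},\qquad W_k=\prod_{j<k}w_j,
$$
with $1/\infty=0$. For bounded Borel $f$,
\begin{equation}\label{eq:mean}
\E[w_kf(Y_k)\mid\cA_k]=\int f\,(\psi-\psi_k).
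\end{equation}
Moreover
$$
\E[w_k^p\mid\cA_k]=\int_{\{g_k>2^{-k}\eta\}}\psi^pg_k^{1-p}\le C2^k .
$$
For $\eta=0$ this follows from \eqref{eq:small}, because $p-1<\e/(1-\e)$. For $\eta>0$ it is immediate, with $C$ depending on $\eta$. Consequently $\E W_k\le1$ and $\E W_k^p\le C^{k^2}$.

\medskip

\noindent{\it Step 3: measures.} Let $\phi_k$ be the law of $\sum_{j\ge k}\Theta_{h_j}Y_j'$, where the $Y'_j$ are independent with density $\psi$. Its support shrinks to $\{0\}$ as $k\to\infty$, and $\widehat\phi_k(\xi)=\widehat\psi(\Theta_{h_k}\xi)\widehat\phi_{k+1}(\xi)$. Define positive random measures
$$
\mu_k^\circ=\E'[W_k\delta_{Z_{T_k}}]*\phi_k,\qquad
\nu_k=\E'\big[W_k\delta_{Z_{T_k}}*(\Theta_{h_k})_*(\psi_k\,dy)\big]*\phi_{k+1},
$$
and $\mu_k=\mu_k^\circ+\sum_{j<k}\nu_j$. The measures $\nu_k$ hold the mass that leaves the path. By \eqref{eq:small},
\begin{equation}\label{eq:lost}
\E\sum_k\nu_k(\R^n)\le C\eta^{\e/(1-\e)},
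\end{equation}
with $C$ independent of $\eta$. From the definitions,
\begin{equation}\label{eq:incr}
\widehat\mu_{k+1}-\widehat\mu_k=\widehat\phi_{k+1}\,\E'\Delta_k,
\end{equation}
where
$$
\Delta_k(\xi)=W_{k+1}e^{-2\pi i\xi\cdot Z_{T_{k+1}}}-W_ke^{-2\pi i\xi\cdot Z_{T_k}}(\widehat\psi-\widehat\psi_k)(\Theta_{h_k}\xi).
$$
We have $|\Delta_k|\le W_k+W_{k+1}$, and $\E[\Delta_k(\xi)\mid\cA_k]=0$ by \eqref{eq:mean}.

\medskip

\noindent{\it Step 4: cancellation.} We claim that for $2\le q<\infty$ and every probability measure $m$ on $\R^n$,
\begin{equation}\label{eq:cancel}
\E\|\E'\Delta_k\|_{L^q(m)}^p\le C^{(k+1)^2}h_k^{\alpha(p-1)},
\end{equation}
with $C$ independent of $m$. Let $I_j=[jh_k,(j+1)h_k)$ and $p_j=\PP(T_k\in I_j)$. For each of the finitely many $j$ with $p_j>0$, take an independent copy $\mathbf T^{(j)}$ of the sequence $(T_i)$ conditioned on $T_k\in I_j$. Let $\Delta^{(j)}$ and $\cA^{(j)}$ be $\Delta_k$ and $\cA_k$ computed from $(Z,\mathbf T^{(j)})$. Then $\E'\Delta_k$ is the average of $\sum_jp_j\Delta^{(j)}$ over the copies.

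The variable $\Delta^{(j)}$ is determined by $\mathbf T^{(j)}$ and the path up to time $(j+2)h_k$. It has mean zero given $\cA^{(j)}$, because $\{T_k\in I_j\}\in\cA_k$. The path up to time $jh_k$ is $\cA^{(j)}$-measurable, and the other copies are independent of $(Z,\mathbf T^{(j)})$. So the $\Delta^{(j)}$ with $j$ of a fixed parity are martingale differences in $L^q(m)$. By Jensen's inequality and Theorem \ref{thm:Pisier}, the left side of \eqref{eq:cancel} is at most
$$
C\sum_jp_j^p\,\E[(W_k+W_{k+1})^p\mid T_k\in I_j]\le C\max_jp_j^{p-1}\,\E(W_k+W_{k+1})^p .
$$
This proves the claim.

\medskip

\noindent{\it Step 5: the limit.} Let $0<s<\alpha(1-1/p)/H$, and choose $q$ so large that $H(s+n/q)<\alpha(1-1/p)$. Since $|\widehat\phi_{k+1}(\xi)|\le|\widehat\psi(\Theta_{h_{k+1}}\xi)|$, the measure $(1+|\xi|)^{sq}|\widehat\phi_{k+1}|^q\,d\xi$ has mass at most $Ch_{k+1}^{-H(sq+n)}$. Apply \eqref{eq:cancel} to its normalization. By \eqref{eq:incr},
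$$
\E\big\|(1+|\xi|)^s(\widehat\mu_{k+1}-\widehat\mu_k)\big\|_{L^q(\R^n)}
\le C^{(k+1)^2}h^{(k+1)^2\alpha(1-1/p)-(k+2)^2H(s+n/q)} .
$$
For small $h$ this is summable in $k$. As $\widehat\mu_0$ decays rapidly, the functions $(1+|\xi|)^s\widehat\mu_k$ are almost surely bounded in $L^q$. Taking $m=\delta_0$ in \eqref{eq:cancel} shows that
\begin{equation}\label{eq:mass}
\E\sum_k|\mu_{k+1}(\R^n)-\mu_k(\R^n)|\longrightarrow0\qquad\text{as }h\to0 .
\end{equation}

For small $h$, then, the $\mu_k$ almost surely have bounded masses and lie in a common compact set. Let $\mu$ be a weak limit point. By Fatou's lemma $(1+|\xi|)^s\widehat\mu\in L^q$. Write $\widehat\mu=\widehat\mu*\widehat\chi$, where $\chi\in C_c^\infty$ equals $1$ on the support of $\mu$. H\"older's inequality gives $|\widehat\mu(\xi)|\lesssim|\xi|^{-s}$.

We have $\mu=\mu^\circ+\sum_k\nu_k$, where $\mu^\circ$ is a limit point of the $\mu_k^\circ$. It is carried by $Z(E_1)$ together with the countably many left limits of $Z$ at its jumps. Fourier decay rules out atoms, so $\mu^\circ$ is carried by $Z(E_1)$. Now $\mu_0(\R^n)=1$. By \eqref{eq:lost} and \eqref{eq:mass}, choosing first $\eta$ and then $h$ small makes $\PP(\mu^\circ\ne0)$ as close to $1$ as we wish. When $\eta=0$ we have $\mu=\mu^\circ$. So in each case the dimension in question is almost surely at least $\min\{n,2s\}$. Letting $s$, $p$ and $\alpha$ tend to their upper limits finishes the proof.\qquad$\Box$

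\section{Lower bounds}

Here we verify \eqref{eq:hyp} for $K$-martingales, for each fixed $\e<\e_n(K)$. Constants depend only on $n$, $K$ and $\e$. For $1\le j\le3$ let
$$
\begin{array}{lll}
\Omega=\overline\BB_8,&Q_j=\BB_j&\text{in case (R)},\\[2pt]
\Omega=[0,1]\times\overline\BB_8,\quad&Q_j=\{|t-\frac12|<\frac j8\}\times\BB_j\quad&\text{in case (G)}.
\end{array}
$$
A {\it supersolution} is a function $u\ge0$, smooth near $\Omega$, with $\cP u\le0$ on $\Omega$. In case (R) we read $u(t,x)$ as $u(x)$. Put $u_*=\min_{|x|\le1}u(0,x)$.

\subsection{A barrier}

\begin{lemma}\label{lem:barrier}
There is a positive integer $q$ such that the following hold for $|y|\le3$, $\frac1{16}\le t_0\le1$ and $0<\ell\le1$.
\begin{enumerate}
\item A $K$-martingale with $X_0=0$ satisfies $\PP(|X_{t_0}-y|\le\ell)\ge c\ell^{2q}$.
\item A supersolution satisfies $\min_{|x-y|\le\ell}u(t_0,x)\le C_1\ell^{-2q}u_*$.
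\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varrho$ be affine with $\varrho(0)=25$ and $\varrho(t_0)=\ell^2$, so that $24\le-\varrho'\le400$. Put $v=(1-|x-y|^2/\varrho(t))^+$ and $w=\varrho^{-q}v^3$. For $a\in\cC$, differentiation gives
$$
\partial_tw+\tfrac12\tr(a\nabla^2w)\ge\varrho^{-q-1}v\Big[q|\varrho'|v^2-\Big(3|\varrho'|+3dK+\frac{12}K\Big)v+\frac{12}K\Big].
$$
This is nonnegative if $q$ is large. Also $w(0,x)\ge c$ for $|x|\le1$, $w=0$ for $|x|\ge8$, and $w(t_0,\cdot)\le\ell^{-2q}\one_{\BB(y,\ell)}$. Part (1) follows because $w(t,X_t)$ is a submartingale. If $M$ is the minimum in (2), the parabolic minimum principle gives $u\ge M\ell^{2q}w$ on $[0,t_0]\times\overline\BB_8$, and (2) follows.
\end{proof}

\subsection{A Hessian estimate}

\begin{lemma}\label{lem:hess}
Every supersolution satisfies $\big(\int_{Q_1}|\cP u|^\e\big)^{1/\e}\le Cu_*$.
\end{lemma}

\begin{proof}
By homogeneity it suffices to bound the integral when $u_*\le1$. We write the formulas for case (G). In case (R), all time variables and time components are omitted.

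\medskip

\noindent{\it Step 1: contact sets.} For $b>0$ let $\Gamma_b$ be the set of $z=(t,x)\in\Omega$ such that
\begin{equation}\label{eq:contact}
u(z')\ge u(z)+\nabla u(z)\cdot(x'-x)-\frac b2\big(|x'-x|^2+t'-t\big)
\end{equation}
for all $z'\in\Omega$ with $t'\ge t$. These sets are closed, increase with $b$, and equal $\Omega$ for large $b$. At points of $\Gamma_b$ interior to $\Omega$ we have $\cH u\ge-bI$. Define
$$
\Phi_b(z)=(s,y)=\Big(t+\frac{2u}b+\frac{|\nabla u|^2}{b^2},\ x+\frac{\nabla u}b\Big).
$$
Since $ds=(1+2\partial_tu/b)\,dt+\frac2b\nabla u\cdot dy$, the Jacobian of $\Phi_b$ is $J_b=\det(I+\cH u/b)$ in both cases.

Put $m=2q+2$ and $\ell=\ell(b)=(2C_1/b)^{1/m}$, so that $C_1\ell^{-2q}=b\ell^2/2$. Fix $b_0\ge1$ with $\ell(b_0)\le1/100$. We claim that for $b\ge b_0$ and $\zeta\in Q_3$,
\begin{equation}\label{eq:near}
\Gamma_b\cap\Phi_b^{-1}(\zeta)\ \text{ is nonempty and lies within $2\ell(b)$ of $\zeta$.}
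\end{equation}
In case (R), the minimum of $u+\frac b2|\cdot-\zeta|^2$ on $\Omega$ is at most $b\ell^2$, by Lemma \ref{lem:barrier}. So the minimizers lie within $\sqrt2\ell$ of $\zeta$, and they form exactly the set in \eqref{eq:near}.

In case (G), let $\zeta=(s,y)$ and $p(z')=\frac b2(s-t'-|x'-y|^2)$. This is the right side of \eqref{eq:contact} when $\Phi_b(z)=\zeta$. By Lemma \ref{lem:barrier}, $u<p$ at some point with time $s-3\ell^2$. A point $z$ of the set in \eqref{eq:near} therefore has $t>s-3\ell^2$ and $p(z)=u(z)\ge0$. So $|x-y|^2\le s-t\le3\ell^2$, and $|z-\zeta|\le2\ell$. To find such a point, take $z\in\Omega$ with $u(z)\le p(z)$ and $t$ maximal. It obeys the same bounds, so it is interior to $\Omega$. By maximality and continuity, $u\ge p$ for $t'\ge t$, with equality at $z$. Hence $\Phi_b(z)=\zeta$ and $z\in\Gamma_b$. This proves \eqref{eq:near}.

For $z\in Q_2$ let $\theta(z)=\min\{b\ge b_0:z\in\Gamma_b\}$, a bounded function. Let $\lambda(z)$ be the vector of eigenvalues of $\cH u(z)$. By \eqref{eq:sign}, $\lambda/\theta\in\Sigma$. In particular $|\cP u|\le C\theta$, and for $b\ge\theta$ we have $J_b\ge0$ and $|J_b-1|\le C\theta/b$.

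As $b$ decreases from $\infty$ to $\theta$, the point $\Phi_b(z)$ moves continuously, starting from $z$. By \eqref{eq:near} it is within $1/50$ of $z$ whenever it is in $Q_3$, so it never leaves $Q_3$. Thus $|\Phi_\theta(z)-z|\le2\ell(\theta)$, and the formula for $\Phi_b$ gives
\begin{equation}\label{eq:move}
|\Phi_b(z)-z|\le C\theta^{-1/m}\,\theta/b\qquad(z\in Q_2,\ b\ge\theta).
\end{equation}

\noindent{\it Step 2: integration over $b$.} Choose a Lipschitz function $\omega$ with $\one_{Q_1}\le\omega\le\one_{Q_{3/2}}$. By \eqref{eq:move} and Young's inequality, for every $\eta>0$,
$$
\omega^m(\Phi_b(z))\le\omega^m+C\frac\theta b\big(\theta^{-1/m}\omega^{m-1}+\theta^{-1}\big)
\le\omega^m+\frac\theta b\Big(\eta\omega^m+\frac{C_\eta}\theta\Big),
$$
where $\omega=\omega(z)$ on the right. All integrals below are over subsets of $Q_2$. By \eqref{eq:near}, $\Phi_b$ maps $\{\theta\le b\}$ onto a set containing $Q_{3/2}$. The area formula gives $\int\omega^m\le\int_{\{\theta\le b\}}\omega^m(\Phi_b)J_b$. Hence, for $b\ge b_0$,
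$$
\int_{\{\theta>b\}}\omega^m\le\int_{\{\theta\le b\}}\Big[\omega^m(J_b-1)+C\frac\theta b\Big(\eta\omega^m+\frac{C_\eta}\theta\Big)\Big].
$$
Multiply by $\e b^{\e-1}$ and integrate over $b\ge b_0$. The substitution $b=\theta/s$ and \eqref{eq:F} give
$$
\int_\theta^\infty(J_b-1)\,\e b^{\e-1}db=\theta^\e\big(1-F_\e(\lambda/\theta)\big).
$$
The left side integrates to $\int\omega^m(\theta^\e-b_0^\e)$. So
$$
\int\omega^m\theta^\e F_\e(\lambda/\theta)\le b_0^\e|Q_2|+C\eta\int\omega^m\theta^\e+CC_\eta\int\theta^{\e-1}.
$$
By Lemma \ref{lem:pos}, $F_\e(\lambda/\theta)\ge c$. For small $\eta$ the middle term is absorbed, and the last term is bounded because $\theta\ge1$. Thus $\int_{Q_1}\theta^\e\le C$.
\end{proof}

\subsection{Occupation of small sets}

\begin{proposition}\label{prop:occ}
If $X$ is a $K$-martingale with $X_0=0$ and $S\subset Q_1$ is Borel, then
$$
\E\int_0^1\one_S(Z_t)\,dt\ge c|S|^{1/\e}.
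$$
\end{proposition}

\begin{proof}
First let $X$ be any $K$-martingale with $|X_0|\le1$, and let $\tau$ be the exit time of $Z$ from $\mathcal O$. It\^o's formula for $|X|^2$ gives $\E[(\tau-t)^+\mid\mathcal F_t]\le C$, so $\PP(\tau>t)\le Ce^{-ct}$.

Let $0\le f\in C_c^\infty(Q_1)$, and take $u$ from Theorem \ref{thm:EK}. By the minimum principle, $u\ge0$. For $\eta>0$, a sufficiently fine mollification $\tilde u$ of $u+\eta(81-|x|^2)$ is a supersolution with $\cP\tilde u\le-f$ on $\Omega$. Apply Lemma \ref{lem:hess} and let $\eta\to0$. Since $L_{a_t}u\ge-f$ and $u(Z_\tau)=0$, It\^o's formula then gives
$$
c\Big(\int f^\e\Big)^{1/\e}\le u_*\le\E u(Z_0)\le\E\int_0^\tau f(Z_t)\,dt .
$$
By monotone convergence for open $S$, and outer regularity in general,
\begin{equation}\label{eq:exit}
\E\int_0^\tau\one_S(Z_t)\,dt\ge c|S|^{1/\e}.
\end{equation}
This settles case (G), where $Z_t\in Q_1$ forces $t<1$.

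In case (R), let $X_0=0$. Passing to a subset, we may assume that $|S|$ is small and positive. Fix $\e<\e'<\e_n(K)$ and define $\ell$ by $\ell^{2q+2}=|S|^{1/\e-1/\e'}$. There is $y\in\BB_1$ such that $S'=\BB_1\cap\ell^{-1}(S-y)$ has measure at least $c|S|$. The event $\{|X_{1/2}-y|\le\ell\}$ has probability at least $c\ell^{2q}$. Conditioned on it, $\ell^{-1}(X_{1/2+\ell^2t}-y)$ is a $K$-martingale. Apply \eqref{eq:exit} to this process with $S'$ and $\e'$, and discard the times $t>1/(2\ell^2)$. We obtain
$$
\E\int_0^1\one_S(X_t)\,dt\ge c\ell^{2q+2}\big(c|S|^{1/\e'}-Ce^{-c/\ell^2}\big)\ge c|S|^{1/\e}.\qedhere
$$
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:main}(1).} Conditioned on any event of $\mathcal F_t$ of positive probability, $s\mapsto h^{-1/2}(X_{t+hs}-X_t)$ is a $K$-martingale. So Proposition \ref{prop:occ} gives \eqref{eq:hyp} with $U$ uniform, $\Theta_h=D_{\sqrt h}$, $Q=Q_1$ and any $\e<\e_n(K)$. Theorem \ref{thm:crit}, applied to the rational intervals, gives all the lower bounds. In case (R), $\dim_HX(J)\le2$ because $X$ is H\"older continuous of every order below $1/2$. In case (G), projection onto the first two coordinates preserves Fourier decay and maps $Z(J)$ onto the graph of a real function. That graph has Fourier dimension at most $1$ by \cite[Theorem 1.2]{FOS}.\qquad$\Box$

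\section{Upper bounds}

A measure with Fourier decay gives a fine periodic pattern a share of mass comparable to the density of the pattern. We build a martingale that spends too little time in such patterns for this to be possible.

\begin{definition}\label{def:adm}
A pair $(\beta,\gamma)$ of positive numbers is {\it admissible} if there is a constant $C$ with the following property. For arbitrarily small $r>0$ there are a function $0\le v\in C_c^\infty(Q_0)$ and a union $S\subset Q_0$ of disjoint $r$-boxes such that
$$
|S|\ge r^\beta\qquad\text{and}\qquad\cP v\le C-r^{-\gamma}\one_S .
$$
\end{definition}

\begin{proposition}\label{prop:upper}
Let $(\beta,\gamma)$ be admissible with $\gamma>2\beta$. Put $\nu=d$ in case {\rm(R)} and $\nu=3d$ in case {\rm(G)}, and let
$$
s_0=\frac{2\nu}{2\nu+\gamma-2\beta}<1 .
$$
There are a Borel map $a:\R^n\to\cC$ and a solution of $dX_t=a(Z_t)^{1/2}dB_t$ on $[0,1]$, with $X_0=0$, such that $\dim_FZ([0,1])\le s_0/H$ almost surely.
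\end{proposition}

\begin{proof}
\noindent{\it Step 1: the process.} We construct Lipschitz maps $a_k:\R^n\to\cC$, starting from $a_0=I$ and $\delta_0=1$. Let $X^k$ solve $dX^k=a_k(Z^k)^{1/2}dB$ with $X_0^k=0$, using the same $B$ for all $k$. Let $M_k\ge1$ bound the Lipschitz constants of $a_j^{1/2}$ for $j\le k$.

At stage $k$ we first choose $\eta=\eta_k\le4^{-k}$, as specified below. We then take $r=r_k$, $v$ and $S$ from Definition \ref{def:adm} and put
$$
\delta=\delta_k=r^{\nu/s_0},\qquad\rho=\delta/r .
$$
We take $r$ so small that $r\le\eta^k$, $\rho\le\eta^2$ and $\delta_k\le\delta_{k-1}$. Periodize the function $\rho^2v\circ D_\rho^{-1}$ and the sets $D_\rho Q_0$ and $D_\rho S$ along the lattice $D_{\rho/\eta}\Z^n$. Call the results $\bar v$, $O_k$ and $S_k$. Then $S_k$ is the union of a family $\mathcal R_k$ of disjoint $\delta$-boxes.

Since $\cC$ is convex, a periodic partition of unity gives a smooth periodic $\cC$-valued map $a^*$ with $L_{a^*}\bar v\le\cP\bar v+1$. Put $a_k=\chi a^*+(1-\chi)a_{k-1}$, where $\chi$ is a periodic cutoff supported in $O_k$ and equal to $1$ on the support of $\bar v$. Then $a_k=a_{k-1}$ off $O_k$, and $L_{a_k}\bar v\le C-r^{-\gamma}\one_{S_k}$ everywhere. As $\bar v\ge0=\bar v(0)$, It\^o's formula gives
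\begin{equation}\label{eq:time}
\E\int_0^2\one_{S_k}(Z_t^k)\,dt\le Cr^\gamma .
\end{equation}

Next, every $K$-martingale satisfies
\begin{equation}\label{eq:O}
\E\int_0^1\one_{O_k}(Z_t)\,dt\le C\eta_k .
\end{equation}
To see this, take a continuous $(\rho/\eta)$-periodic function $0\le f\le1$ with mean $2\eta$ that equals $1$ on $[0,\rho]$. There is a periodic $F$ with $F''=f-2\eta$ and $|F|\le(\rho/\eta)^2\le\eta$. Apply It\^o's formula to $F$ and the first coordinate of $X$.

By Doob's inequality, Gronwall's lemma and \eqref{eq:O},
$$
\E\sup_{t\le1}|X^k_t-X^{k-1}_t|^2\le C(M_{k-1})\,\eta_k .
$$
We choose $\eta_k$ so that this is at most $8^{-k}\delta_{k-1}^2M_{k-1}^{-2}$. Then $X^k$ converges on $[0,1]$ to a continuous martingale $X$. The quadratic variations converge in $L^1$ and $\cC$ is closed and convex, so $X$ is a $K$-martingale. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:close}
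\sup_{t\le1}|X_t-X_t^k|\le2^{-k}\delta_k\qquad\text{for all large }k .
\end{equation}
Let $a=\lim a_k$ off $\limsup O_k$, and $a=I$ on that set. By \eqref{eq:O},
$$
\E\int_0^1|a_k(Z^k_t)^{1/2}-a(Z_t)^{1/2}|^2dt\le2M_k^2\,\E\sup_{t\le1}|X_t^k-X_t|^2+C\sum_{j>k}\eta_j\longrightarrow0 .
$$
So $X$ solves the stated equation.

\medskip

\noindent{\it Step 2: the path meets few boxes.} For a box $R$, let $\frac12R$ and $\frac14R$ be the concentric boxes with all sides scaled by these factors. If $Z^k$ hits $\frac12R$ by time $1$, where $R\in\mathcal R_k$, then by Doob's inequality it stays in $R$ for a further time $c\delta^2$ with conditional probability at least $1/2$. By \eqref{eq:time}, the expected number of such $R$ is at most
$$
Cr^\gamma\delta^{-2}=Cr^{2\beta}\delta^{-2s_0}.
$$
Let $\mathcal R_k'$ consist of the $R\in\mathcal R_k$ for which $\frac14R$ meets $Z([0,1])$. By \eqref{eq:close} and the Borel--Cantelli lemma, almost surely
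\begin{equation}\label{eq:count}
\#\mathcal R_k'\le k^2r^{2\beta}\delta^{-2s_0}\qquad\text{for all large }k .
\end{equation}

\noindent{\it Step 3: no measure has better decay.} Fix a path satisfying \eqref{eq:count}. Suppose that a probability measure $\mu$ on $Z([0,1])$ satisfies $|\widehat\mu(\xi)|\lesssim|\xi|^{-s/(2H)}$, where $s_0<s<1$.

Fix a nonzero $\phi\in C_c^\infty(\frac14Q_0)$ with $0\le\phi\le1$. For a box $z_0+D_\delta Q_0$ in $\mathcal R_k$, let $\Phi$ be the periodization of $\phi(D_\delta^{-1}(z-z_0))$ along our lattice. Its Fourier series gives
$$
\Big|(\eta r)^{-N}\int\Phi\,d\mu-\widehat\phi(0)\Big|\le\sum_{j\in\Z^n\setminus\{0\}}|\widehat\phi(D_{\eta r}j)|\,|\widehat\mu(D_\delta^{-1}D_{\eta r}j)| .
$$
In case (R) the sum is $O(\delta^s(\eta r)^{-d})$. In case (G), the terms with nonzero time frequency contribute $O(\delta^s(\eta r)^{-d-2})$, and the others contribute $O(\delta^{s/2}(\eta r)^{-d})$. All of these tend to $0$ as $k\to\infty$, because $\delta^s=r^{\nu s/s_0}$ and $\eta\ge r^{1/k}$. The family $\mathcal R_k$ consists of at least $r^{\beta-N}$ lattice orbits. Summing over them, we get
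\begin{equation}\label{eq:share}
\sum_{R\in\mathcal R_k'}\mu(R)\gtrsim\eta^Nr^\beta\qquad\text{for all large }k .
\end{equation}

Let $s_0<s_1<s$. In case (R), $\mu$ has finite $2s_1$-energy, and the boxes have diameter $O(\delta)$. In case (G), the projection of $\mu$ to the time axis has finite $s_1$-energy, and the boxes project to intervals of length $\delta^2$. In both cases, since the sets $R\times R$ are disjoint,
$$
\sum_{R\in\mathcal R_k}\mu(R)^2\lesssim\delta^{2s_1}.
$$
With \eqref{eq:count}, \eqref{eq:share} and the Cauchy--Schwarz inequality, this yields $\eta^{2N}\lesssim k^2\delta^{2(s_1-s_0)}$. That is false for large $k$, since $\delta\le r\le\eta^k$.
\end{proof}

\section{Examples and proofs of the main results}

\subsection{Avoiding a point}

The first two admissible pairs use a single box.

\begin{example}\label{ex:radial}
{\it In case {\rm(R)}, the pair $(d,(d-1)K+1)$ is admissible.} We use a radial supersolution, as in \cite{ASS}. Let $p=(d-1)K-1$ and $v_0=(|x|^2+r^2)^{-p/2}$. Let $a$ have eigenvalue $1$ in the radial direction and $K$ in the others. Then
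$$
L_av_0=-\tfrac12p(p+2)\,r^2(|x|^2+r^2)^{-p/2-2}.
$$
This is negative everywhere, and at most $-cr^{-p-2}$ on the $r$-box centered at $0$. Move the origin to the center of $Q_0$, and multiply $v_0$ by $1/c$ and by a fixed cutoff equal to $1$ near the center. The errors from the cutoff are bounded uniformly in $r$.
\end{example}

\begin{example}\label{ex:parab}
{\it In case {\rm(G)} with $d=1$, the pair $(3,(K+3)/2)$ is admissible.} We use an explicit substitute for the self-similar solutions of Barenblatt's equation \cite{KPV}. Take a smooth $\chi_0$ with $\one_{(-\infty,0]}\le\chi_0\le\one_{(-\infty,1]}$, and define $\varphi$ by $\varphi'(w)=\exp\int_0^w\chi_0$ and $\varphi(-\infty)=0$. Then
$$
0\le\varphi''\le\varphi',\qquad\varphi''=0\ \text{ on }[1,\infty),\qquad\varphi\le(1+w^+)\varphi',
$$
and $\varphi=e^w$ for $w\le0$. With $p=(K-1)/2$ and $\tau=-t>0$, put
$$
w=K-\frac{Kx^2}{4\tau},\qquad v_0=\tau^{-p/2}\varphi(w).
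$$
Differentiation gives
$$
2\tau^{p/2+1}L_av_0=p\varphi-2(K-w)\varphi'+aK\big((K-w)\varphi''-\tfrac12\varphi'\big).
$$
For $w\le1$ take $a=1/K$. The right side is then at most $(2p-K+w)\varphi'\le0$. For $1\le w\le K$ take $a=K$. The right side is then at most $(p(1+K)-K^2/2)\varphi'<0$. So $\cP v_0\le0$.

Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[4,\infty)$, with $\zeta'>0$ on $[2,3]$. Then $v=\zeta(\tau/r^2)v_0$, extended by zero, is smooth and satisfies $\cP v\le0$. On the $r$-box $\{2r^2<\tau<3r^2,\ |x|<r/2\}$ we have $\cP v\le-cr^{-p-2}$. Translate, rescale and cut off as in Example \ref{ex:radial}. The errors involve only $v$ and $\partial_xv$ on a compact set away from the origin, where they are bounded uniformly in $r$.
\end{example}

\subsection{The threshold}

To reach every $K>K_n$ we need a Cantor-like pattern. The first lemma is the usual lamination step. Let $E_i$ be the diagonal $n\times n$ matrix with a $1$ in place $i$ and zeros elsewhere.

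\begin{lemma}\label{lem:split}
Let $O\subset\R^n$ be bounded and open, $1\le i\le n$, $\alpha_-<0<\alpha_+$ and $\eta>0$. Let $p_\pm$ be the probabilities with $p_-\alpha_-+p_+\alpha_+=0$. There is $v\in C_c^\infty(O)$ such that $\cH v$ is everywhere within $\eta$ of the segment $[\alpha_-,\alpha_+]E_i$, and $\cH v=\alpha_\pm E_i$ on open sets of measure at least $(1-\eta)p_\pm|O|$.
\end{lemma}

\begin{proof}
Take a smooth $1$-periodic function $f$ with mean zero and values in $[\alpha_-,\alpha_+]$, equal to $\alpha_\pm$ on intervals of length nearly $p_\pm$. Take periodic $f_1,f_2$ with $f_1'=f_2''=f$. Take $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$, equal to $1$ on an open set of nearly full measure. Put $v=\chi M^{-2}f_2(Mz_i)$ if $z_i$ is a space variable, and $v=\chi f_1(Mt)/(2M)$ if $z_i=t$. Then $\cH v=\chi f(Mz_i)E_i+O(1/M)$, with no error on the open set where $\chi=1$. Let $M$ be large.
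\end{proof}

Let $\mathcal S$ be the open cone of symmetric matrices whose eigenvalues satisfy $\sum\lambda_i^+<K\sum\lambda_i^-$.

\begin{lemma}\label{lem:block}
If $K>K_n$, there are $\Lambda>1$ and $v_1\in C_c^\infty(Q_0)$ such that $-I+\cH v_1\in\mathcal S$ everywhere, and $-I+\cH v_1=-\Lambda I$ on an open set of measure greater than $\Lambda^{-1/2}$.
\end{lemma}

\begin{proof}
Choose $K'\in(K_n,K)$ and $k$ with $\e:=\e_{n,k}(K')<1/2$, and put $\kappa=kK'/(n-k)$. Consider the Markov chain on $\{-1,\kappa\}^n$ whose coordinates flip independently, from $-1$ at rate $1/(1+\kappa)$ and from $\kappa$ at rate $\kappa/(1+\kappa)$. Its generator $G$ satisfies $G\lambda_i=-\lambda_i$, so $Ge_j=-je_j$. By \eqref{eq:F},
$$
(G+\e)F_\e(\lambda)=\e\prod_i(1+\lambda_i).
$$
Call a state {\it live} if more than $k$ of its coordinates equal $-1$. Start the chain at $o=(-1,\dots,-1)$, and kill it when it ceases to be live. The product above vanishes on live states, and $F_\e$ vanishes on the states where killing occurs. So $F_\e$ is an eigenfunction of the killed generator $G_0$ with eigenvalue $-\e$, and $F_\e(o)\ge1$. The chain is reversible, so the spectral theorem gives $e^{tG_0}(o,o)\ge ce^{-\e t}$. Fix $\Lambda$ so large that
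\begin{equation}\label{eq:return}
e^{(\log\Lambda)G_0}(o,o)>\Lambda^{-1/2}.
\end{equation}

We discretize. Let $b=\Lambda^{1/J}$, with $J$ so large that $bK'<K$. Define a martingale in $\R^n$ that starts at $o$ and runs in rounds $j=0,\dots,J-1$. In round $j$, each coordinate in turn moves from its value in $b^j\{-1,\kappa\}$ to a value in $b^{j+1}\{-1,\kappa\}$, with the probabilities that preserve its mean. The martingale stops as soon as only $k$ coordinates are negative. The probabilities of a sign change are $1-1/b$ times the rates above. So one round acts on the live sign patterns by the matrix $I+(\log b)G_0+O(J^{-2})$. By \eqref{eq:return}, for large $J$ the martingale ends at $\Lambda o$ with probability greater than $\Lambda^{-1/2}$.

Each move splits a point along a segment parallel to an axis. On such a segment in round $j$, there are $k$ coordinates that are at most $-b^j$, and the other $n-k$ are at most $\kappa b^{j+1}$. As $(n-k)\kappa b<Kk$, the corresponding diagonal matrices lie in $\mathcal S$. Now apply Lemma \ref{lem:split} at each node of this finite tree. At the root use $Q_0$, and at each later node use the open set produced for it by its parent. For small $\eta$, the sum of the resulting functions is the required $v_1$.
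\end{proof}

\noindent{\it Proof of Theorem \ref{thm:main}(2).} For small $\ell$, the open set of Lemma \ref{lem:block} contains disjoint $\ell$-boxes $z_i+D_\ell Q_0$ of total measure $m\in(\Lambda^{-1/2},1)$. We may assume $\Lambda\ell^2\le1/2$. Define
$$
v_{j+1}(z)=v_1(z)+\Lambda\ell^2\sum_iv_j\big(D_\ell^{-1}(z-z_i)\big).
$$
On each box, $-I+\cH v_{j+1}$ is a rescaled copy of $\Lambda(-I+\cH v_j)$. By induction $-I+\cH v_j\in\mathcal S$ everywhere, and $-I+\cH v_j=-\Lambda^jI$ on a union $S$ of disjoint $\ell^j$-boxes with $|S|=m^j$.

By \eqref{eq:sign}, at each point some $a\in\cC$ has $\tr(A(-I+\cH v_j))<0$. So $\cP v_j\le nK/2$ everywhere, and on $S$ the choice $a=I$ gives $\cP v_j\le1-\Lambda^j$. Also $|v_j|\le2\|v_1\|_\infty$, and $v_j$ is supported in the support of $v_1$. Adding $2\|v_1\|_\infty$ times a fixed cutoff that equals $1$ near this support makes $v_j$ nonnegative.

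Thus, with $r=\ell^j$, the pair defined by $\ell^\beta=m$ and $\ell^{-\gamma}=\Lambda$ is admissible. The inequality $m>\Lambda^{-1/2}$ says that $\gamma>2\beta$. Proposition \ref{prop:upper} completes the proof.\qquad$\Box$

\medskip

\noindent{\it Proof of Theorems \ref{thm:graph} and \ref{thm:plane}.} The assertions about all martingales are Theorem \ref{thm:main}(1) with $\e_2(K)=2/(K+1)$. For graphs with $3<K\le9$, use the example of Theorem \ref{thm:main}(2). For $K>9$, Example \ref{ex:parab} and Proposition \ref{prop:upper} give the bound $12/(K+3)<1$. For planar ranges with $K>3$, Example \ref{ex:radial} and Proposition \ref{prop:upper} give the bound $8/(K+1)$, which equals the lower bound. For $K\le3$, Brownian motion gives equality.\qquad$\Box$

\medskip

\noindent{\it Proof of Corollary \ref{cor}.} Only lower bounds are needed for the graphs.

(1) After a time shift and an extension of $V$, we may assume that $V$ is bi-Lipschitz on $[0,\infty)$. Take $U$ uniform. Given $\mathcal F_t$ and $U$, the variable $h^{-1/2}(X_{t+hU}-X_t)$ is centered Gaussian with variance comparable to $U$. So the conditional density in \eqref{eq:hyp} is bounded below on $(\frac12,1)\times(-1,1)$. Theorem \ref{thm:crit} applies with $\e=1/2$, on every interval.

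(2) Take $K=K_n$. An invertible linear change of the space variables preserves both dimensions, so we may assume that $\sigma_t\sigma_t^{T}\to\sqrt KI$. This is an interior point of $\cC$. Let $\tau>0$ be the minimum of $1$ and the first positive time at which $\sigma_t\sigma_t^T$ leaves $\cC$. After $\tau$, replace $(b,\sigma)$ by $(0,I)$. By Girsanov's theorem the new process is a $K$-martingale under an equivalent measure. Apply Theorem \ref{thm:main}(1) with $J=[0,\tau]$, in case (G) and, if $d\ge2$, in case (R). For $d=1$ the range is a nondegenerate interval.

(3) Aronson's estimates \cite{Aronson} state that the transition density satisfies
$$
ct^{-d/2}e^{-C|x-y|^2/t}\le p_t(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t}.
$$
The lower bound gives \eqref{eq:hyp} with $\e=1/2$, both for $Z_t=(t,X_t)$ with $U$ uniform and for $Z=X$ with $U\equiv1$. The upper bound makes $X$ H\"older continuous of every order below $1/2$, so $\dim_HX(E)\le\min\{d,2\dim_HE\}$.\qquad$\Box$

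\section{Remarks and open questions}

(1) For ranges in $\R^3$ with $K\le4$, Lemma \ref{lem:exp} and Example \ref{ex:radial} show that the lower bound of Theorem \ref{thm:main} is again attained. The least possible Fourier dimension is $\min\{2,12/(2K+1)\}$.

\medskip

(2) For $K>3$, the extremal ranges in Theorem \ref{thm:plane} have modified Fourier dimension $2$ and Fourier dimension $8/(K+1)$. So the two notions of \cite{EPS} differ on paths of uniformly elliptic diffusions.

\medskip

(3) Theorem \ref{thm:main} locates the threshold in every dimension, but we have not found the exact worst case beyond the threshold in general.

\medskip

{\bf Question 1.} For $K>3$, what is the infimum of the Fourier dimensions of the graphs in Theorem \ref{thm:graph}? It lies between $4/(K+1)$ and $12/(K+3)$.

\medskip

{\bf Question 2.} Is the lower bound $4\e_d(K)$ for ranges attained for all $d\ge3$ and $K>K_d$?

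\end{document}
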